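\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\esslim}{\operatornamewithlimits{ess\,lim}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{Resolution into traveling waves for entropy solutions of degenerate nonlinear parabolic equations}
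\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming no nonlinearity-diffusivity condition, we prove that every space-periodic entropy solution of a multidimensional degenerate nonlinear parabolic equation approaches a countable sum of traveling waves, and we determine all the sums that occur. The resolution extends, in the mean, to arbitrary bounded solutions and gives an exact criterion for their decay.
\end{abstract}

\section{Introduction}
This paper concerns the behavior as $t\to+\infty$ of solutions to the equation
\begin{equation}\label{eq}
u_t+\div_x(\varphi(u)-a(u)\nabla_x u)=0
\end{equation}
in $\Pi=(0,+\infty)\times\R^n$, with initial data
\begin{equation}\label{ini}
u(0,x)=u_0(x)\in L^\infty(\R^n).
\end{equation}
Our only assumptions on the equation are that $\varphi\in C(\R,\R^n)$ and that $a=b^\top b$, where $b$ is a bounded Borel $n\times n$ matrix function. The diffusion may degenerate in any way, and conservation laws ($a\equiv0$) are included.

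We write $b_r$, $r=1,\ldots,n$, for the rows of $b$, and $B_r$, $A$ for primitives of $b_r$, $a$. We put $v^\pm=\max(\pm v,0)$, $D^2\cdot A=\sum_{i,j}\partial_{x_i}\partial_{x_j}A_{ij}$, and
$$
T_\psi(\Phi)(v)=\int_0^v\psi\,d\Phi .
$$
This is a Riemann--Stieltjes integral when $\Phi$ is continuous and $\psi\in BV_{loc}$. It means $\int_0^v\psi\Phi'$ when $\Phi$ is Lipschitz and $\psi$ is a locally bounded Borel function. Solutions are understood in the sense of Chen and Perthame \cite{ChPer1}, in the form used by Panov \cite{Pa}.

\begin{definition}\label{def1}
An entropy solution (e.s.) of (\ref{eq}), (\ref{ini}) is a function $u\in L^\infty(\Pi)$ with the following properties:

(i) $g_r\doteq\div_xB_r(u)\in L^2_{loc}(\Pi)$ for $r=1,\ldots,n$;

(ii) $\div_xT_\psi(B_r)(u)=\psi(u)g_r$ for all $\psi\in C^1(\R)$ and all $r$;

(iii) every convex $\eta\in C^2(\R)$ satisfies
\begin{equation}\label{entr}
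\eta(u)_t+\div_xT_{\eta'}(\varphi)(u)-D^2\cdot T_{\eta'}(A)(u)+\eta''(u)\sum_{r=1}^ng_r^2\le0\ \mbox{ in }\D'(\Pi);
\end{equation}

(iv) $\esslim_{t\to0}u(t,\cdot)=u_0$ in $L^1_{loc}(\R^n)$.
\end{definition}

Property (ii) extends to all locally bounded Borel functions $\psi$, see \cite[Remark 1.1]{Pa}. An e.s. always exists. It need not be unique, but it is unique and periodic if $u_0$ is periodic \cite[Theorems 1.1, 1.3]{PaProp}. Our results apply to every e.s.

We write $u(t)=u(t,\cdot)$, $u(0)=u_0$, and denote by $E\subset(0,+\infty)$ the set of Lebesgue points of the map $t\mapsto u(t)\in L^1_{loc}(\R^n)$. It has full measure. \emph{The solution is evaluated only at times in $E\cup\{0\}$, and its limits as $t\to+\infty$ are taken along $E$.}

For an interval $J$ let $Z(J)\subset\R^{1+n}$ be the linear span of the vectors
$$
\bigl(v-v',\varphi(v)-\varphi(v')\bigr),\quad\bigl(0,B_r(v)-B_r(v')\bigr),\qquad v,v'\in J,\ r=1,\ldots,n.
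$$
These spaces increase with $J$. Hence $Z(J)$ is the same for all sufficiently short open intervals $J\ni\lambda$, and we call this space $Z_\lambda$. It can be written uniquely as
$$
Z_\lambda=\{\,(s,sc_\lambda+h)\mid s\in\R,\ h\in W_\lambda\,\},
$$
where $W_\lambda$ is a subspace of $\R^n$ and $c_\lambda\perp W_\lambda$. Passing to orthogonal complements, we see that
\begin{equation}\label{perp}
\xi\perp W_\lambda\iff\mbox{near $\lambda$, \ $\xi\cdot\varphi$ is affine and $a\xi\cdot\xi=0$ a.e.}
\end{equation}
The slope of $\xi\cdot\varphi$ is then $\xi\cdot c_\lambda$. Thus $W_\lambda$ is spanned by the directions in which the equation is nonlinear or diffusive at the level $\lambda$, and $c_\lambda$ is the velocity of this level in the remaining directions.

Since $J$ may be taken with rational endpoints, there are at most countably many distinct spaces $Z_\lambda$. They split $\R$ into sets $\Lambda_i$ on which $Z_\lambda$ is constant. These sets are Borel, because $\{\lambda\mid Z_\lambda\subset Z\}$ is open for every subspace $Z$. Let $c^i$ be the value of $c_\lambda$ on $\Lambda_i$. For $w\in L^\infty(\R^n)$ and $t\in\R$ we set
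\begin{equation}\label{theta}
\Theta_tw(x)=\sum_iP_i\bigl(w(x-tc^i)\bigr),\qquad P_i(v)=\int_0^v\one_{\Lambda_i}(\lambda)d\lambda .
\end{equation}
This is a uniformly convergent series of traveling waves. We have $\Theta_0w=w$ and $\|\Theta_tw\|_\infty\le\|w\|_\infty$. Equivalently, for any $\lambda\in\R$,
\begin{equation}\label{layers}
\Theta_tw(x)-\lambda=\int_\lambda^{+\infty}\one_{\{w(x-tc_{\lambda'})>\lambda'\}}d\lambda'-\int_{-\infty}^\lambda\one_{\{w(x-tc_{\lambda'})\le\lambda'\}}d\lambda' .
\end{equation}
So $\Theta_t$ is Brenier's transport-collapse operator \cite{Br}, with $c_\lambda$ in place of the possibly nonexistent derivative $\varphi'(\lambda)$.

\begin{definition}\label{def2}
A function $w\in L^\infty(\R^n)$ is a \emph{wave profile} if, for every $\lambda\in\R$, the function $w-\lambda$ does not change sign along $W_\lambda$:
\begin{equation}\label{prof}
(w(x+h)-\lambda)^+(w(x)-\lambda)^-=0\ \mbox{ a.e. in }\R^n\qquad\forall h\in W_\lambda .
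\end{equation}
\end{definition}

Our first result describes the long time behavior of all periodic solutions. Let $L$ be a lattice of full rank in $\R^n$ and $\T^n=\R^n/L$.

\begin{theorem}\label{thP}
(a) For every $L$-periodic e.s. $u$ there is a unique function $w\in L^\infty(\T^n)$ such that
$$
\lim_{t\to+\infty}\|u(t)-\Theta_tw\|_{L^1(\T^n)}=0 .
$$
This function is a wave profile and has the same mean value as $u_0$.

(b) If $w$ is any wave profile, then $\Theta_tw$ is an e.s. with initial function $w$, for which all $g_r$ vanish and (\ref{entr}) is an equality. In particular, the functions $w$ arising in (a) are exactly the $L$-periodic wave profiles.
\end{theorem}

Periodicity can be removed as well. Let $\Q=(Q_j)$ be a sequence of cubes in $\R^n$ with arbitrary centers and with sides $R_j\to\infty$. We denote by $\av{F}_Q$ the average of $F$ over a cube $Q$, abbreviate $\av F_j=\av F_{Q_j}$, and set
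$$
N_\Q(F)=\limsup_{j\to\infty}\av{|F|}_j,\qquad F\in L^\infty(\R^n).
$$
The cubes $[-j,j]^n$ give the Besicovitch seminorm, and $\sup_\Q N_\Q$ is the Weyl seminorm. We call $\Q$ \emph{regular} for $u$ if, for an unbounded set of times $t\in E$, the averages $\av{\eta(u(t))}_j$ converge for every $\eta\in C(\R)$. By a diagonal argument, \emph{every sequence $\Q$ has a regular subsequence}. For a periodic e.s. all sequences are regular.

\begin{theorem}\label{thG}
Let $u$ be an e.s. with arbitrary initial function $u_0\in L^\infty(\R^n)$, let $\Q$ be regular for $u$, and let $N=N_\Q$. Then $\Theta_{-t}u(t)$ converges in the seminorm $N$ to a function $w\in L^\infty(\R^n)$ as $t\to+\infty$, and
\begin{equation}\label{res}
\lim_{t\to+\infty}N(u(t)-\Theta_tw)=0 .
\end{equation}
The function $w$ is a wave profile in the mean:
\begin{equation}\label{profN}
N\bigl((w(\cdot+h)-\lambda)^+(w-\lambda)^-\bigr)=0\qquad\forall\lambda\in\R,\ h\in W_\lambda .
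\end{equation}
\end{theorem}

The criterion of decay requires no regularity of $\Q$. Let $\pi_R$ be the uniform probability measure on $[-R/2,R/2]^n$.

\begin{theorem}\label{thD}
Let $u$ be an e.s., let $I\in\R$, and let $\NN$ be either the Weyl seminorm or any of the seminorms $N_\Q$.

(a) The decay property
\begin{equation}\label{dec}
\lim_{t\to+\infty}\NN(u(t)-I)=0
\end{equation}
holds if and only if $\inf_\kappa\NN(\kappa*u(t)-I)\to0$ as $t\to+\infty$, where $\kappa$ runs over the compactly supported probability measures on $W_I$.

(b) If $W_I=\R^n$, then (\ref{dec}) holds if and only if $u_0$ has the mean value $I$ in the sense that
\begin{equation}\label{mean}
\lim_{R\to+\infty}\NN(\pi_R*u_0-I)=0 .
\end{equation}
\end{theorem}

Our starting point is the theorem of Panov \cite[Theorem 1.1]{Pa}, which followed the works \cite{ChF,ChPer2,DV,Daf,PaNHM}. It states that a periodic e.s. decays to its mean value $I$ under a nonlinearity-diffusivity condition. By (\ref{perp}), this condition reads $W_I^\perp\cap L'=\{0\}$, where $L'$ is the dual lattice. Equivalently, the image of $W_I$ is dense in $\T^n$. Panov's theorem is a special case of Theorem~\ref{thP}. Indeed, (\ref{prof}) with $\lambda=I$ then extends by continuity to all $h\in\T^n$. Integration in $x$ and $h$ gives $\int(w-I)^+\cdot\int(w-I)^-=0$, and since the two factors are equal, $w\equiv I$.

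Without a condition of this kind, the asymptotics was known for $n=1$. Panov proved convergence to a single traveling wave for periodic \cite{PaMZM} and almost periodic \cite{PaAP1} solutions of conservation laws. He did the same for periodic solutions of parabolic equations \cite{Pa1D}, where $A$ may even be merely continuous. We know of no earlier counterpart for $n\ge2$. As for non-periodic data, decay for (\ref{eq}) has been proved for almost periodic initial functions \cite{FL,PaLJM}, and for constant or periodic ones with a perturbation vanishing at infinity \cite{PaProp,PaPert}. Theorems~\ref{thG} and~\ref{thD} assume no such structure.

The following examples show that the statements are sharp.

\smallskip
1. \emph{Infinitely many waves may be needed when $n\ge2$.} Let $n=2$, $L=\Z^2$, $a\equiv0$ and $\varphi=(\varphi_1,0)$, where $\varphi_1$ has slope $2^{-l}$ on $J_l=(2^{-l},2^{1-l})$, $l\in\N$. The periodic function equal to $2^{-l-1}(3+\cos2\pi x_1)$ for $x_2\in J_l$ is a wave profile $w$. The corresponding e.s. equals $w(x_1-2^{-l}t,x_2)$ for $x_2\in J_l$, so that
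$$
\int_{\T^2}u(t,x)e^{2\pi ix_1}dx=\sum_{l=1}^\infty4^{-l-1}e^{2\pi i2^{-l}t}.
$$
This almost periodic function of $t$ has infinitely many frequencies. Hence $u$ does not approach any finite sum of traveling waves on $\T^2$.

\smallskip
2. \emph{Regularity of $\Q$ cannot be omitted in Theorem~\ref{thG}.} For the equation $u_t+(u^2/2)_x=0$ all $\Theta_t$ are the identity. Take disjoint intervals $Q_j$ and let $u_0=\sin(x/m_j)$ on $Q_j$, where each $m\in\N$ occurs infinitely often among the $m_j$. Let $U$ be the e.s. with initial function $\sin x$; it decays to zero. By the finite speed of propagation, $N_\Q(u(t)-u(t'))$ is at least the mean value of $|U(t/m)-U(t'/m)|$, for every $m$. This mean value tends to $2/\pi$ when $t$ is fixed, $t'\to+\infty$ and $m\sim\sqrt{t'}$. So $u(t)$ has no limit.

\smallskip
3. \emph{The assumption $W_I=\R^n$ is necessary in Theorem~\ref{thD}(b).} If $0\ne\xi\perp W_I$ and $\varepsilon>0$ is small, then, as observed in \cite{Pa}, the function $I+\varepsilon\sin(\xi\cdot(x-tc_I))$ is an e.s. that does not decay. Nor can the mean in (\ref{dec}) be replaced by the Stepanov norm, which is used in \cite{PaProp,PaPert} under conditions on both sides of $I$. To see this, take $n=1$, $a\equiv0$, $\varphi(u)=|u|$, $I=0$, and $u=u_0(x-t)$ with a compactly supported $u_0\ge0$, $u_0\not\equiv0$.

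\smallskip
All three theorems rest on one estimate for the level sets of $u$, Proposition~\ref{main}. From \cite{Pa} we take the use of cut-off functions and the scaling that is hyperbolic in some directions and parabolic in the others. The comparison of a thin cut-off with the indicator of a level set underlies Panov's localization principles for H-measures, see \cite{PaNHM}. We turn this comparison into an elliptic inequality whose constant depends only on $n$. As a result we need neither compactness of the trajectory, which may fail for non-periodic data, nor the $L^1$-contraction property.

\section{Some properties of bounded entropy solutions}
We fix an e.s. $u$ and a sequence $\Q$, and put $M=\|u\|_\infty$, $N=N_\Q$. For a set $H$ we write $N(H)=N(\one_H)$. If $F$ is bounded, then
\begin{equation}\label{shift}
\av{F(\cdot+h)}_j-\av F_j\to0\quad\mbox{as }j\to\infty,
\end{equation}
locally uniformly in $h$. In particular, $N$ is invariant under translations. By Fatou's lemma,
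\begin{equation}\label{fatou}
N\Bigl(\int F_y\,d\kappa(y)\Bigr)\le\int N(F_y)\,d\kappa(y)
\end{equation}
whenever $F_y(x)$ is bounded and jointly measurable and $\kappa\ge0$ is a finite measure. The next lemma is Marcinkiewicz's classical completeness argument.

\begin{lemma}\label{compl}
Suppose that $|F_t|\le K$ for $t\in E$ and that $N(F_t-F_{t'})\to0$ as $t,t'\to+\infty$. Then $N(F_t-F)\to0$ for some $F$ with $|F|\le K$. If all $F_t$ are indicator functions, then $F$ can be chosen to be one.
\end{lemma}

\begin{proof}
Choose $t_l\to+\infty$ so that $\Delta_l=F_{t_{l+1}}-F_{t_l}$ satisfies $N(\Delta_l)<2^{-l}$. Choose radii $\varrho_l\uparrow\infty$ so that the finitely many cubes with $\av{|\Delta_l|}_j>2^{-l}$ lie in the ball $|x|\le\varrho_l$. Put
$$
F=F_{t_1}+\sum_{l\ge1}\Delta_l\one_{\{|x|>\varrho_l\}}.
$$
At each point $F$ coincides with one of the $F_{t_l}$. The modulus of the $l$-th term of the series has average at most $2^{-l}$ over every $Q_j$. Therefore $N(F-F_{t_l})\le2^{1-l}$.
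\end{proof}

\begin{lemma}\label{meas}
For a convex function $\eta$ the distribution
$$
\mu_\eta=-\bigl[\eta(u)_t+\div_xT_{\eta'}(\varphi)(u)-D^2\cdot T_{\eta'}(A)(u)\bigr]
$$
is a nonnegative measure on $\Pi$, and $\mu_\eta\ge\sum_rg_r^2$ for $\eta(v)=v^2/2$. If $Q$ is a cube with side $R\ge1$ and $t_1<t_2$ belong to $E\cup\{0\}$, then
\begin{equation}\label{bal}
0\le\frac{\mu_\eta((t_1,t_2)\times Q)}{|Q|}\le\av{\eta(u(t_1))}_Q-\av{\eta(u(t_2))}_Q+K_\eta\frac{1+t_2-t_1}{\sqrt R},
\end{equation}
where $K_\eta$ does not depend on $Q,t_1,t_2$.
\end{lemma}

\begin{proof}
The first assertions follow from (\ref{entr}), after mollification of $\eta$ if it is not smooth. Take a smooth function $0\le\theta(x)\le1$ that equals $1$ on $Q$, vanishes outside the concentric cube with side $R+\sqrt R$, and has first and second derivatives of order $O(R^{-1/2})$. Apply $\mu_\eta$ to $\alpha(t)\theta(x)$ and let $\alpha$ increase to $\one_{(t_1,t_2)}$. Since $t_1,t_2\in E\cup\{0\}$, we get
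\begin{multline*}
\int_{(t_1,t_2)\times\R^n}\theta\,d\mu_\eta=\int\bigl(\eta(u(t_1))-\eta(u(t_2))\bigr)\theta\,dx\\
+\int_{t_1}^{t_2}\!\!\int\bigl(T_{\eta'}(\varphi)(u)\cdot\nabla\theta+T_{\eta'}(A)(u)\cdot D^2\theta\bigr)dxdt .
\end{multline*}
The region between the two cubes has volume $O(R^{-1/2}|Q|)$, and (\ref{bal}) follows.
\end{proof}

\begin{corollary}\label{distr}
Let $\Q$ be regular for $u$.

(i) There is a probability measure $\nu$ on $[-M,M]$ such that
\begin{equation}\label{nu}
\lim_{t\to+\infty}\limsup_{j\to\infty}\Bigl|\av{\eta(u(t))}_j-\int\eta\,d\nu\Bigr|=0
\end{equation}
for all continuous $\eta$, and also for $\eta=\one_{(\lambda,+\infty)}$ if $\nu(\{\lambda\})=0$. Moreover, $\limsup_{t\to+\infty}N(\{p<u(t)<q\})\le\nu([p,q])$ whenever $p<q$.

(ii) For convex $\eta$ and $T\in E$ set
$$
\delta_\eta(T)=\sup_{t>T}\limsup_{j\to\infty}|Q_j|^{-1}\mu_\eta((T,t)\times Q_j).
$$
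Then $\delta_\eta(T)\to0$ as $T\to+\infty$, and for every $\varepsilon>0$
\begin{equation}\label{weight}
\limsup_{j\to\infty}|Q_j|^{-1}\int_{(T,+\infty)\times Q_j}e^{-\varepsilon(t-T)}d\mu_\eta\le\delta_\eta(T).
\end{equation}
\end{corollary}

\begin{proof}
Let $E_0$ be the unbounded set of times from the definition of regularity, and let $\eta$ be convex. By (\ref{bal}), the function $\ell_\eta(t)=\lim_j\av{\eta(u(t))}_j$ does not increase on $E_0$, so it has a limit $\ell_\eta(\infty)$. If $t_1<t<t_2$ with $t_1,t_2\in E_0$ and $t\in E$, then, again by (\ref{bal}), all limit points of $\av{\eta(u(t))}_j$ lie between $\ell_\eta(t_2)$ and $\ell_\eta(t_1)$. Thus (\ref{nu}) holds with $\ell_\eta(\infty)$ in place of the integral.

Differences of convex functions are dense in $C([-M,M])$, so such a limit exists for every continuous $\eta$. It is a positive normalized linear functional of $\eta$, which defines $\nu$. The other assertions of (i) follow by enclosing indicator functions between continuous ones.

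Relations (\ref{bal}) and (\ref{nu}) give $\delta_\eta(T)\to0$. The integral in (\ref{weight}) equals $\int_0^\infty e^{-s}\mu_\eta((T,T+s/\varepsilon)\times Q_j)ds$. By (\ref{bal}), the measure under this integral is $O((1+s/\varepsilon)|Q_j|)$, so Fatou's lemma applies.
\end{proof}

We abbreviate $\mu_\eta$ to $\mu_\lambda$ when $\eta(v)=(v-\lambda)^+$.

\begin{lemma}\label{cut}
Let $p<q$ and $v=\max(p,\min(q,u))$. Then in $\D'(\Pi)$
\begin{gather}
v_t+\div_x\varphi(v)-D^2\cdot A(v)=\mu_q-\mu_p,\label{cut1}\\
D^2\cdot A(v)=\div_x\Gamma,\qquad\Gamma=\one_{\{p<u<q\}}\sum_rg_rb_r(u),\label{cut2}\\
\div_xB_r(v)=\one_{\{p<u<q\}}g_r .\label{cut3}
\end{gather}
\end{lemma}

\begin{proof}
For $\eta=(\cdot-\lambda)^+$ we have $T_{\eta'}(\Phi)(u)=\Phi(\max(u,\lambda))$ up to a constant. Also $\Phi(v)=\Phi(\max(u,p))-\Phi(\max(u,q))+\Phi(q)$. This gives (\ref{cut1}). Let $\psi=\one_{(p,q)}$. Up to constants, $B_r(v)=T_\psi(B_r)(u)$, and the $i$-th row of $A(v)$ is $\sum_rT_{\psi b_{ri}}(B_r)(u)$. So (\ref{cut2}) and (\ref{cut3}) follow from Definition~\ref{def1}(ii) for Borel functions.
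\end{proof}

\section{Reduction of the problem}
We begin with two facts about the spaces $Z_\lambda$. Call a function $\Phi\in C(\R,\R^{1+n})$ \emph{subordinate} if, for every $\lambda$, we have $\Phi(v)-\Phi(\lambda)\in Z_\lambda$ for all $v$ close to $\lambda$. The functions $(v,\varphi(v))$ and $(0,B_r(v))$ are subordinate by definition.

\begin{lemma}\label{step}
Let $\Phi$ be subordinate, let $S\subset\R$ be at most countable, and let $p<q$. Then $\Phi(v)-\Phi(p)$ is a uniform limit on $[p,q]$ of finite sums
$$
\sum_lz_l\one_{\{v>\lambda_l\}},\qquad\lambda_l\in[p,q]\setminus S,\quad z_l\in Z_{\lambda_l}.
$$
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. For each $\lambda$ choose an open interval $J_\lambda\ni\lambda$ on which the increments of $\Phi$ belong to $Z_\lambda$ and have length at most $\varepsilon$. At the $k$-th point of $S$ we require the length to be at most $2^{-k}\varepsilon$. By Cousin's covering lemma there are a partition $p=p_0<\dots<p_m=q$ and points $\lambda_l$ with $\lambda_l\in[p_{l-1},p_l]\subset J_{\lambda_l}$.

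Put $z_l=\Phi(p_l)-\Phi(p_{l-1})$. For $v\in[p,q]$ the sum $\sum_{l=1}^mz_l\one_{\{v>\lambda_l\}}$ equals $\Phi(p_i)-\Phi(p)$, where $p_i$ is an endpoint of a partition interval containing $v$. So it differs from $\Phi(v)-\Phi(p)$ by at most $\varepsilon$. Each point occurs at most twice among the $\lambda_l$. Hence deleting the terms with $\lambda_l\in S$ changes the sum by at most $2\varepsilon$.
\end{proof}

\begin{corollary}\label{span}
(i) If $p<\lambda<q$ and $S$ is at most countable, then $Z_\lambda\subset Z_{\lambda_1}+\dots+Z_{\lambda_m}$ for some $\lambda_1<\dots<\lambda_m$ in $[p,q]\setminus S$.

(ii) If $p<q$, then $c_q-c_p\in W_{\lambda_1}+\dots+W_{\lambda_m}$ for some $\lambda_1<\dots<\lambda_m$ in $[p,q]$.
\end{corollary}

\begin{proof}
The sum of the spaces $Z_{\lambda'}$, $\lambda'\in[p,q]\setminus S$, is closed, so by Lemma~\ref{step} it contains $Z([p,q])\supset Z_\lambda$. Finitely many summands suffice, which proves (i).

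If $\lambda'$ is close to $\lambda$, then $Z_{\lambda'}\subset Z_\lambda$, whence $c_{\lambda'}-c_\lambda\in W_\lambda$. Thus $c_\lambda$ is locally constant on $[p,q]$ modulo $\sum_{\lambda\in[p,q]}W_\lambda$, and (ii) follows.
\end{proof}

Put $f_\lambda=\one_{\{u>\lambda\}}$. The theorems will be deduced from the following estimate.

\begin{proposition}\label{main}
Let $\Q$ be regular for $u$, let $p<\lambda<q$, and suppose that $\nu(\{\lambda\})=0$. Then
\begin{equation}\label{est}
\limsup_{t\to+\infty}\ \sup_{(s,h)}N\bigl(f_\lambda(t+s,\cdot+h)-f_\lambda(t,\cdot)\bigr)\le C\,\nu([p,q])^{1/2},
\end{equation}
where the supremum is over $(s,h)\in Z([p,q])$ with $s\ge0$, $t+s\in E$. The constant $C$ depends only on $n$.
\end{proposition}

We now bring this statement to a normal form. Let $c=(\varphi(q)-\varphi(p))/(q-p)$. The function $(u(t,x+tc)-p)/(q-p)$ is an e.s. of the equation with coefficients
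$$
\tilde\varphi(\tilde v)=\frac{\varphi(v)-\varphi(p)-c(v-p)}{q-p},\qquad\tilde b(\tilde v)=b(v),\qquad v=p+(q-p)\tilde v .
$$
This change preserves $E$ and, by (\ref{shift}), the regularity of $\Q$. It transforms $\nu$ by the map $v\mapsto\tilde v$, and $Z([p,q])$ by the map $(s,h)\mapsto(s,h-sc)$. We may also alter $b$ on a null set. Hence we may assume:

\begin{itemize}
\item[(R1)] $[p,q]=[0,1]$, $\varphi(0)=\varphi(1)=0$, $B_r(0)=0$, $A(0)=0$. Consequently $Z([0,1])=\R\times W$, where $W$ is spanned by the vectors $\varphi(v)$, $B_r(v)$ with $v\in[0,1]$. Moreover, $b_r(v)\in W$ for all $v\in(0,1)$.
\end{itemize}

Let $m=\dim W$, and let $d$ be the dimension of the span of $\varphi([0,1])$. Either number may be zero. We choose a basis of $W$ as in Auerbach's lemma. First take $e_1,\ldots,e_d\in\varphi([0,1])$ spanning a parallelepiped of maximal $d$-dimensional volume. Keeping them fixed, take $e_{d+1},\ldots,e_m\in\bigcup_rB_r([0,1])$ that maximize the $m$-dimensional volume spanned by $e_1,\ldots,e_m$. Coordinates in this basis are denoted by superscripts. Maximality and Cramer's rule give:

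\begin{itemize}
\item[(R2)] $e_i=\varphi(q_i)$ with $q_i\in(0,1]$ for $1\le i\le d$. On $[0,1]$ we have $\varphi=\sum_{l\le d}\varphi^le_l$ and $|\varphi^l|\le1$.
\item[(R3)] $e_i=B_{r_i}(q_i)$ with $q_i\in(0,1]$ for $d<i\le m$. On $[0,1]$ we have $|B_r^l|\le1$ for all $r$ and all $l>d$.
\end{itemize}
These bounds are what makes the constant in (\ref{est}) independent of $[p,q]$.

\section{Preliminaries}\label{prel}
Given vectors $y_1,\ldots,y_m\in\R^n$, consider the operators
$$
D_0=\partial_s+1,\qquad D_l=y_l\cdot\nabla_x,\quad l=1,\ldots,m,
$$
acting on functions of $(s,x)\in\R^{1+n}$. A hat denotes the unitary Fourier transform, with dual variables $(\tau,\xi)$, normalized so that $\partial_s$ has the symbol $i\tau$. Put $\zeta=(y_1\cdot\xi,\ldots,y_m\cdot\xi)$. For a tempered distribution $G$ with $\widehat G\in L^2_{loc}$ we define
$$
\|G\|_*^2=\int\frac{|\widehat G(\tau,\xi)|^2}{1+\tau^2+|\zeta|^2}\,d\tau d\xi .
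$$
For $F\in L^2(\R^{1+n})$ the Plancherel identity gives
\begin{equation}\label{ell}
\|F\|_*\le\|F\|_2,\qquad\sum_{l=0}^m\|D_lF\|_*^2=\|F\|_2^2 .
\end{equation}

\begin{lemma}\label{trace}
Let $\psi\in L^2(\R^n)$ and $F(s,x)=e^{-s}\one_{\{s>0\}}\psi(x)$. If $h=\sum h_ly_l$ with $\sum h_l^2\le1$, then
$$
\|\psi(\cdot+h)-\psi\|_2^2\le16\bigl(\|F\|_2^2-\|D_0F\|_*^2\bigr).
$$
\end{lemma}

\begin{proof}
We have $\widehat{D_0F}=(2\pi)^{-1/2}\widehat\psi(\xi)$. Integrating in $\tau$, we find
$$
\|F\|_2^2-\|D_0F\|_*^2=\frac12\int\bigl(1-(1+|\zeta|^2)^{-1/2}\bigr)|\widehat\psi|^2d\xi .
$$
It remains to note that $|e^{ih\cdot\xi}-1|^2\le\min(4,|\zeta|^2)\le8\bigl(1-(1+|\zeta|^2)^{-1/2}\bigr)$.
\end{proof}

The second lemma is a quantitative form of Murat's interpolation argument \cite{Mu}. Here $\Var\gamma$ is the total variation of a measure $\gamma$.

\begin{lemma}\label{murat}
Let $\gamma$ be a finite real measure on $\R^{1+n}$ such that $\gamma+G=\sum_{l=0}^mD_lF_l$, where $F_l\in L^2$, $|F_l|\le1$ and $\|G\|_*<\infty$. Then
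$$
\|\gamma\|_*\le\|G\|_*+\bigl((m+2)\Var\gamma\bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
Mollification does not increase $\Var\gamma$, $\|G\|_*$ or $\|F_l\|_\infty$. So we may assume that $\gamma\in L^1\cap L^2$ and that the $F_l$ are smooth. The operator $\mathcal L=1-\partial_s^2-\sum_{l\ge1}D_l^2$ has the inverse
$$
\mathcal L^{-1}=\int_0^\infty e^{-\varrho}\,e^{\varrho\partial_s^2}\prod_{l=1}^me^{\varrho D_l^2}\,d\varrho .
$$
Each operator exponential is a convolution with the one-dimensional heat kernel along a line. The derivative of this kernel has $L^1$-norm $(\pi\varrho)^{-1/2}$, and $\int_0^\infty e^{-\varrho}(\pi\varrho)^{-1/2}d\varrho=1$. Hence $\mathcal L^{-1}$, $\mathcal L^{-1}\partial_s$ and $\mathcal L^{-1}D_l$, $l\ge1$, have norms at most $1$ in $L^\infty$. Therefore
$$
\|\gamma\|_*^2\le\Bigl|\int\gamma\sum_{l=0}^m\mathcal L^{-1}D_lF_l\,dsdx\Bigr|+\|\gamma\|_*\|G\|_*\le(m+2)\Var\gamma+\|\gamma\|_*\|G\|_* ,
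$$
which implies the assertion.
\end{proof}

\section{The proof of the asymptotic properties}
\subsection{Proof of Proposition~\ref{main}}
We assume (R1)--(R3) and put
$$
f=f_\lambda,\qquad\chi=\one_{\{0<u<1\}},\qquad q_0=1,\qquad v_i=\min(u^+,q_i),\quad0\le i\le m .
$$
Where $\chi=0$, either $v_i=0$ and $f=0$, or $v_i=q_i$ and $f=1$. Hence, with the Kronecker symbol $\delta_{il}$,
\begin{gather}
|v_i-q_if|\le\chi,\quad|\varphi^l(v_i)-\delta_{il}f|\le2\chi\qquad(0\le i\le d,\ 1\le l\le d),\label{thin1}\\
|B_{r_i}^l(v_i)-\delta_{il}f|\le2\chi\qquad(d<i,l\le m).\label{thin2}
\end{gather}

Fix $T\in E$ and let $\sigma=\sigma(T)=\sup_{t\ge T}N(\chi(t))$. Let $\delta=\delta(T)$ be the largest of the number
$$
\sup_{t>T}\limsup_{j\to\infty}|\av{f(t)}_j-\av{f(T)}_j|
$$
and the numbers $\delta_\eta(T)$ for $\eta(v)=v^2/2$, $v^+$ and $(v-q_i)^+$, $0\le i\le d$. By Corollary~\ref{distr},
\begin{equation}\label{small}
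\limsup_{T\to+\infty}\sigma(T)\le\nu([0,1]),\qquad\lim_{T\to+\infty}\delta(T)=0 .
\end{equation}
Below, $C$ denotes constants depending only on $n$. Constants denoted by $K$ may depend on the equation and on the basis $(e_l)$, but not on $T$, $j$ or the parameter $k$ that we now introduce.

Fix $k\ge1$ and pass to the variables $(s,x)$, where $t=T+k^2s$. A superscript $\circ$ denotes the value of a function at $t=T$. We use the notation of Section~\ref{prel} with
$$
y_l=k^2e_l\quad(l\le d),\qquad y_l=ke_l\quad(l>d).
$$
Let $0\le\theta_j(x)\le1$ be a smooth function supported in $Q_j$, equal to $1$ on the concentric cube $Q_j'$ with side $R_j-\sqrt{R_j}$, and such that $|\nabla\theta_j|\le CR_j^{-1/2}$. Put
$$
\rho=\rho_j(s,x)=e^{-s}\one_{\{s>0\}}\theta_j(x).
$$
For a sequence $G=G_j$ we write
$$
[G]_*=\limsup_{j\to\infty}|Q_j|^{-1/2}\|G\|_*,\qquad[G]_2=\limsup_{j\to\infty}|Q_j|^{-1/2}\|G\|_2,
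$$
the norms being taken in the variables $(s,x)$. We have
\begin{equation}\label{basic}
[\rho\chi]_2,\ [\rho\chi^\circ]_2\le\sqrt\sigma,\qquad[k\rho g_r]_2\le\sqrt\delta,\qquad\bigl[(1+|g_r|)|\nabla_x\rho|\bigr]_2=0 .
\end{equation}
The first bounds follow from Fatou's lemma. The others follow from (\ref{weight}) with $\eta(v)=v^2/2$, since $k^2ds=dt$ and $\nabla\theta_j\to0$ uniformly.

\medskip
\emph{Step 1. Time and the nonlinear directions.} Let $0\le i\le d$. We write (\ref{cut1}), (\ref{cut2}) for the interval $(0,q_i)$, call the corresponding vector field $\Gamma_i$, and multiply by $k^2\rho$. This gives, in $\D'(\R^{1+n})$,
\begin{equation}\label{hyp}
D_0\bigl(\rho(v_i-v_i^\circ)\bigr)+\sum_{l=1}^dD_l\bigl(\rho\varphi^l(v_i)\bigr)=\gamma_i+G_i .
\end{equation}
Here $\gamma_i$ is the image of the measure $\rho(\mu_{q_i}-\mu_0)$ under the map $(t,x)\mapsto(s,x)$, and
$$
G_i=k^2\div_x(\rho\Gamma_i)+k^2(\varphi(v_i)-\Gamma_i)\cdot\nabla_x\rho .
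$$
There is no boundary term at $s=0$, because $T\in E$.

By (R1), the field $\Gamma_i$ takes values in $W$. Thus
$$
k^2\div_x(\rho\Gamma_i)=\sum_{1\le l\le d}D_l(\rho\Gamma_i^l)+\sum_{l>d}D_l(k\rho\Gamma_i^l),\qquad|\Gamma_i^l|\le K\sum_r|g_r| .
$$
From (\ref{ell}) and (\ref{basic}) we obtain $[G_i]_*\le K\sqrt\delta$. By (\ref{weight}), we also have $\limsup_j|Q_j|^{-1}\Var\gamma_i\le2\delta$. The functions to which the operators $D_l$ are applied in (\ref{hyp}) belong to $L^2$ and are bounded by $1$. So Lemma~\ref{murat} yields $[\gamma_i]_*\le K\sqrt\delta$.

In (\ref{hyp}) we now replace $v_i$, $v_i^\circ$, $\varphi^l(v_i)$ by $q_if$, $q_if^\circ$, $\delta_{il}f$. By (\ref{thin1}), (\ref{ell}) and (\ref{basic}), the error is at most $C\sqrt\sigma$ in the seminorm $[\,\cdot\,]_*$. Hence
$$
\bigl[D_0(\rho(f-f^\circ))\bigr]_*\quad\mbox{and}\quad\bigl[q_iD_0(\rho(f-f^\circ))+D_i(\rho f)\bigr]_*,\quad1\le i\le d,
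$$
are at most $C\sqrt\sigma+K\sqrt\delta$. Since $q_i\le1$, a bound of the same form holds for $[D_i(\rho f)]_*$, $1\le i\le d$.

\medskip
\emph{Step 2. The diffusive directions.} Let $d<i\le m$ and $r=r_i$. Multiplying (\ref{cut3}) by $k\rho$, we get
\begin{multline*}
\sum_{l>d}D_l\bigl(\rho B_r^l(v_i)\bigr)=-\frac1k\sum_{1\le l\le d}D_l\bigl(\rho B_r^l(v_i)\bigr)\\
+k\rho\one_{\{0<u<q_i\}}g_r+kB_r(v_i)\cdot\nabla_x\rho .
\end{multline*}
In the seminorm $[\,\cdot\,]_*$ the right-hand side is at most $K/k+\sqrt\delta$. By (\ref{thin2}), the left-hand side differs from $D_i(\rho f)$ by at most $C\sqrt\sigma$. Together with Step 1, this proves that
\begin{equation}\label{grad}
\bigl[D_0(\rho(f-f^\circ))\bigr]_*\le\beta,\qquad[D_i(\rho f)]_*\le\beta\quad(1\le i\le m),
\end{equation}
where $\beta=C\sqrt\sigma+K(\sqrt\delta+1/k)$.

\medskip
\emph{Step 3. Shifts in space.} We apply the identity in (\ref{ell}) to $F=\rho f$. Using (\ref{grad}) and the bound $\|D_0(\rho f^\circ)\|_*\le|Q_j|^{1/2}$, we find
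$$
\limsup_{j\to\infty}|Q_j|^{-1}\bigl(\|\rho f\|_2^2-\|D_0(\rho f^\circ)\|_*^2\bigr)\le2\beta+(m+1)\beta^2 .
$$
On the other hand, $f^2=f$. So the definition of $\delta$ and Fatou's lemma give
$$
\limsup_{j\to\infty}|Q_j|^{-1}\bigl(\|\rho f^\circ\|_2^2-\|\rho f\|_2^2\bigr)\le\delta .
$$
Let $h\in W$. For all large $k$ this vector satisfies the assumption of Lemma~\ref{trace}. We add the last two inequalities and apply that lemma to $\psi=\theta_jf^\circ$. Since $|f^\circ(\cdot+h)-f^\circ|$ equals its own square, we obtain
$$
N\bigl(f^\circ(\cdot+h)-f^\circ\bigr)\le16\bigl(\delta+2\beta+(m+1)\beta^2\bigr).
$$
Now let $k\to\infty$. The resulting bound does not depend on $h$. In view of (\ref{small}), the function $\omega(T)=\sup_{h\in W}N(f(T,\cdot+h)-f(T,\cdot))$ satisfies
\begin{equation}\label{omega}
\limsup_{T\to+\infty}\omega(T)\le C\nu([0,1])^{1/2}.
\end{equation}

\medskip
\emph{Step 4. Shifts in time.} Let $\kappa$ be a probability measure on $W$ with an even, smooth, compactly supported density (the Dirac measure if $W=\{0\}$). Let $\kappa_R$ be its dilation by a factor $R\ge1$. Take $\psi\in C_0^\infty(Q_j')$ with $|\psi|\le1$ and put $\phi=\kappa_R*\psi$. Then $|\phi|\le1$, and $\phi$ is supported in $Q_j$ if $j$ is large. The first and second derivatives of $\phi$ along $W$ are at most $K/R$. By (R1), only these derivatives occur in $\varphi(v_0)\cdot\nabla\phi+A(v_0)\cdot D^2\phi$.

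Testing (\ref{cut1}) with $\phi$ between the times $T$ and $t>T$, we therefore get
$$
\Bigl|\int\psi\;\kappa_R*(v_0(t)-v_0(T))\,dx\Bigr|\le\frac{K(t-T)}R|Q_j|+(\mu_0+\mu_1)((T,t)\times Q_j).
$$
Taking the supremum over $\psi$ and letting $j\to\infty$, we find
$$
N\bigl(\kappa_R*(v_0(t)-v_0(T))\bigr)\le K(t-T)/R+2\delta .
$$
By (\ref{fatou}) and (\ref{thin1}), we have $N(\kappa_R*v_0(t)-f(t))\le\sigma(T)+\omega(t)$ for all $t\ge T$. Letting $R\to\infty$, we conclude that
$$
N(f(t)-f(T))\le\omega(t)+\omega(T)+2\sigma(T)+2\delta(T),\qquad t>T .
$$
Since $Z([0,1])=\R\times W$, this inequality, (\ref{small}) and (\ref{omega}) imply (\ref{est}). \qed

\subsection{Proof of Theorem~\ref{thG}}
Let $S$ be the set of atoms of $\nu$; it is at most countable. For sets in $\R^n$ we write $H\subset_NH'$ if $N(H\setminus H')=0$, and $H=_NH'$ if both inclusions hold.

Let $\lambda\notin S$. Since $Z_\lambda\subset Z([p,q])$ whenever $p<\lambda<q$, we can let $p,q\to\lambda$ in Proposition~\ref{main}. It follows that the left-hand side of (\ref{est}) vanishes when $(s,h)$ is restricted to $Z_\lambda$. In particular, the family $f_\lambda(t,\cdot+tc_\lambda)$ satisfies the assumptions of Lemma~\ref{compl}. It converges to the indicator function of a set $H_\lambda$, and $H_\lambda+h=_NH_\lambda$ for $h\in W_\lambda$. With the notation $H_\lambda(t)=H_\lambda+tc_\lambda$, $t\in\R$, we thus have
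\begin{gather}
\lim_{t\to+\infty}N\bigl(f_\lambda(t)-\one_{H_\lambda(t)}\bigr)=0,\label{lev}\\
H_\lambda(t)+h=_NH_\lambda(t+s)\qquad\forall t\in\R,\ (s,h)\in Z_\lambda .\label{inv}
\end{gather}
By (\ref{nu}) and (\ref{shift}), we also have
\begin{equation}\label{dens}
\lim_{j\to\infty}\av{\one_{H_\lambda}}_j=\nu((\lambda,+\infty)).
\end{equation}
The moving sets turn out to be nested at all times, not only in the limit.

\begin{lemma}\label{nest}
Let $p<q$ and $p,q\notin S$. Then $H_q(s)\subset_NH_p(s)$ for all $s\in\R$. More generally,
\begin{equation}\label{chain}
H_q(s)+h\subset_NH_p(s)\qquad\forall\lambda\in(p,q),\ h\in W_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
We use Poincar\'e's recurrence argument. Put $y=c_q-c_p$ and
$$
\varepsilon(t)=N((H_q+ty)\setminus H_p)=N(H_q(t)\setminus H_p(t)).
$$
Since $f_q\le f_p$, relation (\ref{lev}) shows that $\varepsilon(t)\to0$ as $E\ni t\to+\infty$. The set $Y=(H_q+sy)\setminus H_p$ satisfies $N(Y\cap(Y+ty))\le\varepsilon(s+t)$. For $Y_l=Y+lty$ and $m\ge2$ we average the inequality
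$$
\sum_{l=1}^m\one_{Y_l}\le1+\sum_{l<l'}\one_{Y_l\cap Y_{l'}}
$$
over $Q_j$ and use (\ref{shift}). This gives $mN(Y)\le1+m^2\max_{1\le l<m}\varepsilon(s+lt)$. Let $t\to+\infty$ through values for which all the points $s+lt$ lie in $E$, and then let $m\to\infty$. We obtain $N(Y)=0$, which is the first assertion.

By Corollary~\ref{span}(i), we can write $(0,h)=\sum_{l=1}^m(s_l,h_l)$, where $(s_l,h_l)\in Z_{\lambda_l}$ and $\lambda_1<\dots<\lambda_m$ belong to $[p,q]\setminus S$. Put $\lambda_0=p$. By (\ref{inv}) and the first assertion,
$$
H_{\lambda_l}(t)+h_l\subset_NH_{\lambda_{l-1}}(t+s_l)\qquad\forall t\in\R .
$$
We start from $H_q(s)\subset_NH_{\lambda_m}(s)$ and apply this inclusion for $l=m,\ldots,1$. Since $\sum s_l=0$, we arrive at (\ref{chain}).
\end{proof}

By (\ref{layers}),
$$
\Theta_{-t}u(t)=-M+\int_{-M}^Mf_\lambda(t,\cdot+tc_\lambda)\,d\lambda .
$$
Relations (\ref{fatou}), (\ref{lev}) and dominated convergence show that this family satisfies the assumptions of Lemma~\ref{compl}. Let $w$ be any limit of it with $|w|\le M$. We claim that
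\begin{equation}\label{levw}
\{w>\lambda\}=_NH_\lambda\qquad\forall\lambda\notin S .
\end{equation}
Indeed, (\ref{layers}) gives
$$
(\Theta_{-t}u(t)-\lambda)^-\le\int_{-\infty}^\lambda\bigl(1-f_{\lambda'}(t,\cdot+tc_{\lambda'})\bigr)d\lambda' ,
$$
where the integrand vanishes for $\lambda'<-M$. We multiply by $\one_{H_\lambda}$, use (\ref{fatou}) and let $t\to+\infty$. By Lemma~\ref{nest},
$$
N\bigl(\one_{H_\lambda}(w-\lambda)^-\bigr)\le\int_{-\infty}^\lambda N(H_\lambda\setminus H_{\lambda'})\,d\lambda'=0 .
$$
In the same way, $N((1-\one_{H_\lambda})(w-\lambda)^+)=0$. We apply these two relations at levels $q>\lambda$ and $p<\lambda$ outside $S$, respectively. Chebyshev's inequality then gives $H_q\subset_N\{w>\lambda\}\subset_NH_p$. The set $H_\lambda$ satisfies the same inclusions. By (\ref{dens}), $N(H_p\setminus H_q)=\nu((p,q])$, which tends to $0$ as $p,q\to\lambda$. This proves (\ref{levw}).

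Now (\ref{layers}), (\ref{fatou}), (\ref{lev}) and (\ref{levw}) yield
$$
N(u(t)-\Theta_tw)\le\int_{-M}^MN\bigl(f_\lambda(t)-\one_{\{w>\lambda\}+tc_\lambda}\bigr)d\lambda\to0,
$$
which is (\ref{res}).

Finally, let $\lambda\in\R$ be arbitrary, and let $p<\lambda<q$ with $p,q\notin S$. For $|v|,|v'|\le M$ we have
$$
(v'-\lambda)^+(v-\lambda)^-\le K(q-p)+K\one_{\{v'>q\}}\one_{\{v\le p\}},
$$
where $K$ depends only on $M$ and $\lambda$. Take $v'=w(x+h)$, $v=w(x)$ with $h\in W_\lambda$. By (\ref{levw}) and (\ref{chain}), the last term has zero seminorm. Letting $p,q\to\lambda$, we obtain (\ref{profN}). \qed

\medskip
The last argument also applies to $v'=u(t,x+h)$, $v=u(t,x)$, with (\ref{lev}) in place of (\ref{levw}). It shows that for every $\lambda\in\R$
\begin{equation}\label{sign}
\lim_{t\to+\infty}\ \sup_{h\in W_\lambda}N\bigl((u(t,\cdot+h)-\lambda)^+(u(t,\cdot)-\lambda)^-\bigr)=0 .
\end{equation}

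\subsection{Proof of Theorem~\ref{thP}}
(a) On periodic functions $N$ is the normalized norm of $L^1(\T^n)$. The functions $\Theta_{-t}u(t)$ are periodic, so the limit $w$ in the preceding proof can be taken in $L^1(\T^n)$. Then (\ref{res}) is the required convergence, and (\ref{profN}) becomes (\ref{prof}). The mean value is preserved by the flow, by (\ref{bal}) with $\eta(v)=\pm v$. It is also preserved by $\Theta_t$, by (\ref{theta}). So $w$ and $u_0$ have the same mean value.

Suppose that $w'\in L^\infty(\T^n)$ has the same asymptotic property. The map $t\mapsto\Theta_tw-\Theta_tw'\in L^1(\T^n)$ is continuous, so it tends to zero as $t\to+\infty$ through all real values. By Dirichlet's approximation theorem there is a sequence $t_l\to+\infty$ such that $t_lc^i\to0$ in $\T^n$ for every $i$. Along this sequence $\Theta_{t_l}w\to w$ and $\Theta_{t_l}w'\to w'$. Hence $w=w'$.

\smallskip
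(b) Let $U(t,x)=\Theta_tw(x)$. Let $S$ now be the at most countable set of $\lambda$ for which $\{w=\lambda\}$ or $\{U=\lambda\}$ has positive Lebesgue measure. Inclusions are understood up to Lebesgue null sets. Condition (\ref{prof}) says that
\begin{equation}\label{prof2}
\{w>\lambda\}+h\subset\{w\ge\lambda\}\qquad\forall\lambda\in\R,\ h\in W_\lambda .
\end{equation}
Hence for $\lambda\notin S$ the set $X_\lambda=\{(t,x)\mid w(x-tc_\lambda)>\lambda\}$ is invariant under translations by $Z_\lambda$.

Let $p<q$, $p\notin S$ and $t\in\R$. By Corollary~\ref{span}(ii), $t(c_q-c_p)=\sum_{l=1}^mh_l$, where $h_l\in W_{\lambda_l}$ and $p\le\lambda_1<\dots<\lambda_m\le q$. Applying (\ref{prof2}) at the levels $\lambda_m,\ldots,\lambda_1$ in turn, we get
$$
\{w>q\}+t(c_q-c_p)\subset\{w\ge p\}=\{w>p\}.
$$
Thus $X_q\subset X_p$. By (\ref{layers}) and Fubini's theorem, for $\lambda\notin S$ we have $U\ge\lambda$ a.e. on $X_\lambda$ and $U\le\lambda$ a.e. outside $X_\lambda$. So $\{U>\lambda\}=X_\lambda$, and therefore
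$$
\div_{t,x}\bigl(z\one_{\{U>\lambda\}}\bigr)=0\qquad\forall\lambda\notin S,\ z\in Z_\lambda .
$$
By Lemma~\ref{step}, it follows that $\div_{t,x}\Phi(U)=0$ for every subordinate $\Phi$.

The function $(0,T_\psi(B_r))$ is subordinate for every locally bounded Borel $\psi$, since $(0,b_r(v))\in Z_\lambda$ for a.e. $v$ near $\lambda$. Hence $\div_xT_\psi(B_r)(U)=0$. This gives properties (i) and (ii) of Definition~\ref{def1} with $g_r=0$. It also gives $D^2\cdot T_{\eta'}(A)(U)=0$, because the $i$-th row of $T_{\eta'}(A)$ is $\sum_rT_{\eta'b_{ri}}(B_r)$.

The function $(\eta,T_{\eta'}(\varphi))$ is subordinate too, since its increments near $\lambda$ are limits of Riemann--Stieltjes sums lying in $Z_\lambda$. Thus (\ref{entr}) holds with equality. The initial condition follows from the uniform convergence of (\ref{theta}) and the continuity of translations in $L^1_{loc}$. \qed

\subsection{Proof of Theorem~\ref{thD}}
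(a) For the necessity, take the Dirac measure as $\kappa$. Conversely, assume the condition of (a), and suppose that $\NN(u(t_l)-I)>\varepsilon>0$ for a sequence $t_l\to+\infty$. Choose cubes $\tilde Q_l$ with sides at least $t_l^4$ such that $\av{|u(t_l)-I|}_{\tilde Q_l}>\varepsilon$. If $\NN=N_\Q$, we choose them as a subsequence of $\Q$. Pass to a regular subsequence of $(\tilde Q_l)$ and let $N$ be its seminorm. Then $N\le\NN$, and (\ref{bal}) with $\eta(v)=|v-I|$ shows that
\begin{equation}\label{contra}
N(u(t)-I)\ge\varepsilon\qquad\forall t\in E .
\end{equation}

Let $\kappa$ be a compactly supported probability measure on $W_I$, and put $F_\pm=\kappa*(u(t)-I)^\pm$. By (\ref{shift}), $N(u(t)-I)=N(F_++F_-)$. Moreover,
$$
(F_++F_-)^2=(\kappa*u(t)-I)^2+4F_+F_- .
$$
We write $F_+F_-$ as an integral with respect to $\kappa\otimes\kappa$. The Cauchy--Schwarz inequality and (\ref{fatou}) then give
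\begin{multline*}
N(u(t)-I)^2\le(M+|I|)\,\NN(\kappa*u(t)-I)\\
+4\sup_{h\in W_I}N\bigl((u(t,\cdot+h)-I)^+(u(t,\cdot)-I)^-\bigr).
\end{multline*}
Take the infimum over $\kappa$ and let $t\to+\infty$. By our assumption and (\ref{sign}), the right-hand side tends to zero. This contradicts (\ref{contra}).

\smallskip
(b) Relation (\ref{bal}) with $\eta(v)=\pm v$ gives $\|\pi_R*(u(t)-u_0)\|_\infty\le K(1+t)R^{-1/2}$. Hence for every $t\in E$
$$
\limsup_{R\to+\infty}\NN(\pi_R*u_0-I)=\limsup_{R\to+\infty}\NN(\pi_R*u(t)-I)\le\NN(u(t)-I).
$$
So (\ref{dec}) implies (\ref{mean}). Conversely, if (\ref{mean}) holds and $W_I=\R^n$, then the infimum in (a) vanishes for every $t$, and (\ref{dec}) follows. \qed

\begin{remark}
Let $u_0$ be a bounded Besicovitch almost periodic function, and let $M_0$ be the additive group generated by its spectrum. Then, for a.e. $t$, the function $u(t)$ is almost periodic with spectrum in $M_0$, see \cite[Remark 5.1]{Pa} and \cite{PaLJM}. The same is then true of $\eta(u(t))$ for continuous $\eta$, and of $\Theta_{-t}u(t)$. Thus the cubes $[-j,j]^n$ are regular. Consequently (\ref{res}) holds in the Besicovitch norm itself, with an almost periodic $w$ whose spectrum lies in $M_0$.
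\end{remark}

\begin{remark}
Let $u_0$ be a bounded, measurable, stationary ergodic random field with expectation $I$. By the ergodic theorem, almost every realization satisfies (\ref{mean}) in the Besicovitch seminorm. If $W_I=\R^n$, then by Theorem~\ref{thD}(b) every e.s. starting from such a realization decays to $I$ in this seminorm. No mixing assumption is needed.
\end{remark}

\end{document}
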